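\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,geometry,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\Ob}{\overline{\mathscr O}}
\newcommand{\UU}{\mathscr U}
\newcommand{\LL}{\mathscr L}
\newcommand{\PU}{P^{\mathscr U}}
\newcommand{\QU}{Q^{\mathscr U}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathfrak d}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}


\begin{document}

\title[Quasi-stationary distributions of the Dyson Brownian motion]
{Quasi-stationary distributions of the Dyson Brownian motion: sharp conditions for existence, uniqueness and convergence}
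\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generalized Dyson Brownian motion with confining potential $v$, killed outside an arbitrary domain, for every repulsion strength $\gamma>0$. For convex $v$ and at least two particles, we prove that every domain has a quasi-stationary distribution if and only if $|v'|\to\infty$, and that every domain has exactly one if and only if, in addition, $1/|v'|$ is integrable at infinity. Without convexity, we obtain the optimal rate of convergence to the minimal quasi-stationary distribution, under a moment condition with sharp exponent, and we characterize its domain of attraction. For convex $v$ we also characterize the absorption rates of the other quasi-stationary distributions. When $|v'|^{-2}$ is integrable at infinity, as in the quadratic case, each domain has either one quasi-stationary distribution or a continuum. These results strengthen a theorem of Guillin, Nectoux and Wu and cover the value $\gamma=1/2$, which they left open.
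\end{abstract}
\maketitle

\noindent{\it AMS 2020 Subject classifications.} 60J60, 60B10, 60J35, 37A30.

\smallskip
\noindent{\it Key words and Phrases.} Quasi-stationary distribution, Dyson Brownian motion, spectral gap, coming down from infinity.

\section{Introduction}

\subsection{The model}
Fix $N\ge1$, $\gamma>0$ and $v\in\mathcal C^2(\R)$. On the chamber $\OO=\{x\in\R^N:\ x^1<\dots<x^N\}$ define
$$V_c(x)=\sum_{i=1}^Nv(x^i),\qquad V_I(x)=-\gamma\sum_{i<j}\ln(x^j-x^i),\qquad H=V_c+V_I.$$
The generalized Dyson Brownian motion \cite{Dyson} is the $\Ob$-valued solution $X_t=(x^1_t,\dots,x^N_t)$ of
\begin{equation}\label{eq.sde}
dx^i_t=-v'(x^i_t)\,dt+\gamma\sum_{j\ne i}\frac{dt}{x^i_t-x^j_t}+dB^i_t,\qquad 1\le i\le N,
\end{equation}
where $B$ is a standard Brownian motion in $\R^N$. Its generator is $\LL=\frac12\Delta-\nabla H\cdot\nabla$. The following result gives a meaning to \eqref{eq.sde} whether or not the particles collide.

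\begin{thm}[\cite{CL}]\label{th.CL}
If $v'$ is globally Lipschitz, then for each $x\in\Ob$, \eqref{eq.sde} has a unique continuous $\Ob$-valued strong solution started at $x$ such that a.s. $\int_0^t(x^j_u-x^i_u)^{-1}du<\infty$ for all $t\ge0$ and $i<j$.
\end{thm}

Our main assumption is
\begin{equation}\label{H}\tag{H}
\lim_{u\to+\infty}v'(u)=+\infty\quad\text{and}\quad\lim_{u\to-\infty}v'(u)=-\infty.
\end{equation}
Throughout, $v$ satisfies \eqref{H} or is convex. In both cases $uv'(u)\ge-C(1+u^2)$. Since
$$\LL|x|^2=\dd-2\sum_ix^iv'(x^i),\qquad \dd:=N+\gamma N(N-1),$$
there is no explosion. Theorem \ref{th.CL} thus extends to such $v$ by localization, and $X$ is a strong Markov process.

A \emph{domain} is a nonempty, relatively open subset $\UU$ of $\Ob$ such that $\UU\cap\OO$ is connected. It may be unbounded and its boundary is arbitrary. The process is killed at the time $\sigma=\sigma_\UU=\inf\{t\ge0:X_t\notin\UU\}$.

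\subsection{Purpose of this work and motivation}
Guillin, Nectoux and Wu \cite[Theorem 6]{GNW} consider $\gamma\in(0,1/2)$, a smooth convex potential with Lipschitz derivative which satisfies \eqref{H}, and a domain whose complement in $\Ob$ contains a ball. For $0<\alpha<2$, they prove that exactly one quasi-stationary distribution integrates $e^{\alpha V_c}$, and that it attracts the initial laws having this moment, at some exponential rate. They indicate an extension to $\gamma>1/2$ and leave $\gamma=1/2$ open \cite[Section 4.2]{GNW}.

The best one could hope for is that, for all $\gamma$ and all domains, there is a single quasi-stationary distribution among \emph{all} probability measures, and that it attracts every initial law at the rate given by the spectral gap. We determine exactly for which convex potentials this is true, and we describe what happens otherwise. The main results are in Section \ref{sec.main}.

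\begin{itemize}
\item Theorem \ref{th.main} holds for every $\gamma>0$ and every domain, under \eqref{H} alone. It gives a minimal quasi-stationary distribution $\rho$, convergence to $\rho$ at the optimal rate $\lambda_2-\lambda_1$, and the exact domain of attraction of $\rho$. Here $\lambda_1<\lambda_2$ are the first two eigenvalues of $-\LL$ with killing outside $\UU$. For $v(u)=u^2/2$, the Gaussian moment required in \cite{GNW} becomes a polynomial one: any order $a>\lambda_1$ gives exponential convergence, and any order $a>\lambda_2$ gives the optimal rate.
\item Theorem \ref{th.class} concerns convex $v$ and a given domain. It gives a necessary and sufficient condition for a number $\theta<\lambda_1$ to be the absorption rate of a quasi-stationary distribution. If $|v'|^{-2}$ is integrable at infinity, the rates form an interval. The theorem also shows that the two moment thresholds above cannot be lowered in general.
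\item Theorem \ref{th.iff} concerns convex $v$ and $N\ge2$. Existence holds in all domains if and only if \eqref{H} holds. Existence and uniqueness hold in all domains if and only if, moreover, $1/|v'|$ is integrable at infinity. The latter condition fails for every potential allowed in \cite{GNW}.
\end{itemize}
For instance, let $N\ge2$ and $v(u)=(1+u^2)^{p/2}$ with $p\ge1$. All domains have a quasi-stationary distribution if and only if $p>1$, and all have exactly one if and only if $p>2$.

We use no Lyapunov function near $\partial\OO$, which is why the value $\gamma=1/2$ plays no special role. The key estimate is that the distance from $X$ to a deterministic motion without interaction grows no faster than a Bessel process of dimension $\dd$ (Lemma \ref{le.bessel}). The time that this motion needs to reach a fixed box therefore serves as a clock for $X$. We use this clock to turn $L^2$ spectral bounds into pointwise bounds, and to build new quasi-stationary distributions from a given one.

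\subsection{Notation}
We write $|x|_\infty=\max_i|x^i|$, $\Lambda_R=\{x\in\Ob:|x|_\infty\le R\}$ and $\UU_R=\{x\in\UU:|x|_\infty<R\}$. For a closed set $K$, $\tau_K=\inf\{t\ge0:X_t\in K\}$. The probability measures on $\UU$ form the set $\mathcal P(\UU)$, and $\|\nu-\nu'\|_\TV=\sup_A|\nu(A)-\nu'(A)|$. The space $b\mathcal B_W(\UU)$ consists of the Borel functions $f$ with $\sup|f|/W<\infty$, and $W$ is omitted when $W=1$. We write $f\asymp g$ when $f/g$ lies between two positive constants. Constants may depend on $N,\gamma,v,\UU$.

Let $\mu(dx)=\one_\OO e^{-2H(x)}dx$. Under \eqref{H}, $v(u)/|u|\to\infty$, so $\mu$ has all exponential moments, and we then normalize it to be a probability measure. The norm of $L^2=L^2(\UU,\mu)$ is $\|\cdot\|_2$. We set
$$P_tf(x)=\E_x[f(X_t)],\qquad \PU_tf(x)=\E_x[f(X_t);t<\sigma],\qquad \nu\QU_t=\PP_\nu[X_t\in\cdot\mid t<\sigma].$$

Under \eqref{H}, fix $r_0>0$ such that $\pm v'(\pm u)\ge1$ for $u\ge r_0$, and let
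$$b_\pm(r)=\inf_{u\ge r}\pm v'(\pm u)\quad(r\ge r_0),\qquad s_\pm(r)=\int_{r_0}^{r\vee r_0}\frac{du}{b_\pm(u)}\quad(r\in\R).$$
The functions $b_\pm\ge1$ are continuous and nondecreasing, and tend to infinity. If $v$ is convex, $b_\pm(r)=|v'(\pm r)|$. The \emph{descent time} and the associated weights are
\begin{equation}\label{eq.S}
S(x)=\max_{1\le i\le N}\max\{s_+(x^i),s_-(-x^i)\},\qquad W_a=e^{aS}.
\end{equation}
The function $S$ is $1$-Lipschitz and $S(x)\le|x|_\infty$. Hence $W_a\in L^2$, and $W_a\le C_{a,\alpha}e^{\alpha V_c}$ for all $a,\alpha>0$. For $v(u)=u^2/2$ and $r_0=1$, we have $W_a(x)=(1\vee|x|_\infty)^a$.

\begin{defn}
A measure $\pi\in\mathcal P(\UU)$ is a \emph{quasi-stationary distribution} (QSD) if $\pi\QU_t=\pi$ for all $t\ge0$. By the Markov property, this means that $\pi\PU_t=e^{-\theta t}\pi$ for some $\theta\ge0$, called the \emph{rate} of $\pi$.
\end{defn}

\subsection{Related results}
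The closest work is \cite{GNW}. It rests on the abstract theorem of \cite{GNW0}, which gives uniqueness in a weighted class of measures. See \cite{CDN} for a recent result of the same form for reflected diffusions. General criteria based on exponential moments of return times are given in \cite{CV}, and rates of convergence are derived from Poincar\'e inequalities in \cite{Oc}.

Our results have well-known one-dimensional models. A birth and death process has no QSD, one QSD or a continuum of them \cite{vD}. For diffusions on a half-line, uniqueness is tied to coming down from infinity \cite{Cat}, and non-minimal QSDs are studied in \cite{LSM,Ya}. For recent work on chains on the integers, see \cite{Po,WXH}. The ordinary differential equations and recursions which are available in one dimension have no counterpart in an arbitrary domain of $\Ob$.

Takeda \cite{Ta} proved existence and uniqueness of the QSD for symmetric strong Feller processes with a tightness property. Our uniqueness statement for bounded $S$ is of the same nature. The role of slow return from infinity in the construction of QSDs goes back to \cite{FKMP}. For countable chains, Ben-Ari and Jiang \cite{BJ} describe QSDs through limits of normalized Green measures. We use this Martin boundary idea in Item \textbf A of Theorem \ref{th.class}. Finally, our local estimates come from Wang's Harnack inequality \cite{Wa}.

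\section{Preliminary results}

\subsection{Descent time}
In this subsection we assume \eqref{H}. Given $x\in\Ob$, define $y_\pm(t)\ge r_0$ by
$$s_+(y_+(t))=(s_+(x^N)-t)_+,\qquad s_-(y_-(t))=(s_-(-x^1)-t)_+.$$
Thus $0\le-\dot y_\pm\le b_\pm(y_\pm)$ a.e. For the process started at $x$, set
$$D_t=\operatorname{dist}\big(X_t,[-y_-(t),y_+(t)]^N\big).$$
When $v$ is convex, we also set $\hat D_t=|X_t-\Phi_t(x)|$, where $\Phi_t$ is the flow of $-\nabla V_c$.

\begin{lem}\label{le.bessel}
Let $Z=D$, or let $v$ be convex and $Z=\hat D$. For all $x\in\Ob$ and $t,r,p>0$,
$$\PP_x\Big[\sup_{u\le t}Z_u\ge r\Big]\le2^{\dd/2}e^{-r^2/(4t)},\qquad \E_x\Big[\exp\Big(p\sup_{u\le t}Z_u\Big)\Big]\le(1+2^{\dd/2})e^{2p^2t}.$$
\end{lem}

\begin{proof}
We first check that $Z^2$ is an It\^o process started at $0$, with drift at most $\dd$ and quadratic variation $4Z_t^2dt$.

We have $D_t^2=\sum_iq(t,x^i_t)$, where $q(t,u)=(u-y_+(t))_+^2+(-u-y_-(t))_+^2$. It\^o's formula applies, since $z\mapsto z_+^2$ has a Lipschitz derivative. By the definition of $b_\pm$, $\partial_tq-v'\partial_uq\le0$. As $\partial_uq$ is $2$-Lipschitz in $u$, the drift is at most
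$$N+\gamma\sum_{i<j}\frac{\partial_uq(t,x^j_t)-\partial_uq(t,x^i_t)}{x^j_t-x^i_t}\le\dd.$$
The quadratic variation is as claimed because $(\partial_uq)^2=4q$.

For $\hat D$, write $\Phi_t(x)=(\phi^1_t,\dots,\phi^N_t)$. The coordinates solve the same scalar equation, so they remain ordered. By convexity of $V_c$, the drift of $\hat D^2$ is at most
$$N+2\gamma\sum_{i<j}\frac{(x^j_t-x^i_t)-(\phi^j_t-\phi^i_t)}{x^j_t-x^i_t}\le\dd,$$
and the martingale part is $2\int(X_t-\Phi_t(x))\cdot dB_t$.

Now fix $t$. The function $F(u,z)=(t+u)^{-\dd/2}e^{z/(2(t+u))}$ increases in $z$ and solves $\partial_uF+\dd\,\partial_zF+2z\partial_z^2F=0$. Hence $F(u,Z_u^2)$ is a positive supermartingale, and the maximal inequality gives the first bound. For $Z^*=\sup_{u\le t}Z_u$, this bound implies $\E_x[e^{(Z^*)^2/(8t)}]\le1+2^{\dd/2}$. The second bound follows from $pZ^*\le(Z^*)^2/(8t)+2p^2t$.
\end{proof}

\begin{prop}\label{pr.return}
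Let $0\le c<a$. There exist $R,C_0>0$ such that $\E_x[e^{c\tau_{\Lambda_R}}]\le C_0W_a(x)$ for all $x\in\Ob$.
\end{prop}

\begin{proof}
Choose $\epsilon>0$ with $a-2a^2\epsilon^2>c$. Since $b_\pm\to\infty$, there is $s_1$ such that $s_\pm(y+z)\le s_\pm(y)+s_1+\epsilon z$ for all $y\in\R$ and $z\ge0$. Consequently
$$S(X_t)\le(S(x)-t)_++s_1+\epsilon D_t.$$
By Lemma \ref{le.bessel}, we can fix $L$ so large that $\E_x[W_a(X_L)]\le\frac12e^{-cL}W_a(x)$ whenever $S(x)\ge L$. If $S(x)<L$, then $y_\pm(L)=r_0$, so that
$$\E_x[W_a(X_L);X_L\notin\Lambda_R]\le\E_x[e^{aD_L};D_L>R-r_0].$$
By the same lemma, this is at most $\frac12e^{-cL}$ for $R$ large, uniformly in $x$. Thus
$$\E_x[W_a(X_L);X_L\notin\Lambda_R]\le\tfrac12e^{-cL}W_a(x)\quad\text{for all }x\in\Ob.$$
Iterating gives $\PP_x[\tau_{\Lambda_R}>nL]\le2^{-n}e^{-cnL}W_a(x)$, and we conclude by summing over $n$.
\end{proof}

\subsection{On the non-killed semigroup}
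For local questions it is enough to consider potentials which are quadratic at infinity.

\begin{prop}\label{pr.local}
Assume that $v(u)=u^2$ outside a compact set, and let $t,R,r>0$.
\begin{enumerate}
\item[\textbf{i}.] Under $\PP_\mu$, $(X_u)_{u\le t}$ and $(X_{t-u})_{u\le t}$ have the same law.
\item[\textbf{ii}.] $P_t$ is strong Feller, and $\sup_{\Lambda_R}|P_tf|\le C_{R,t}\,\mu(f^2)^{1/2}$.
\item[\textbf{iii}.] $\sup_{x\in\Lambda_R}\PP_x[\sup_{u\le\delta}|X_u-x|\ge r]\to0$ as $\delta\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\kappa=\sup|v''|$. Let $g_n$ be equal to $-\ln$ on $[1/n,\infty)$, and to the second order Taylor polynomial of $-\ln$ at $1/n$ on $(-\infty,1/n]$. Then $g_n$ is convex and $\mathcal C^2$, $g_n'$ is Lipschitz, and $|g_n'(u)|\le1/u$ for $u>0$. As $n\to\infty$, $g_n(u)$ increases to $-\ln u$ if $u>0$, and to $+\infty$ otherwise. Put $V_n(x)=\gamma\sum_{i<j}g_n(x^j-x^i)$, and let $X^n$ solve $dX^n_t=-\nabla(V_c+V_n)(X^n_t)dt+dB_t$ in $\R^N$.

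If $X^n_0=X_0\in\Ob$, the convexity of $V_n$ and Gronwall's lemma give
$$\sup_{u\le t}|X^n_u-X_u|\le e^{\kappa t}\int_0^t|\nabla V_n-\nabla V_I|(X_u)\,du.$$
The right-hand side tends to $0$ a.s., by Theorem \ref{th.CL} and dominated convergence. The process $X^n$ is reversible for the finite measure $e^{-2(V_c+V_n)}dx$. These measures decrease to $\one_\OO e^{-2H}dx$, hence converge to it in total variation. Item \textbf i follows.

Wang's Harnack inequality \cite{Wa} states the following. If $V\in\mathcal C^2(\R^N)$ has Hessian at least $-\kappa$, then the semigroup generated by $\frac12\Delta-\nabla V\cdot\nabla$ satisfies, for bounded $f$,
\begin{equation}\label{eq.harnack}
|P_tf(x)|^2\le e^{c_t|x-y|^2}P_t(f^2)(y),
\end{equation}
where $c_t$ depends only on $\kappa$ and $t$. We apply this to $X^n$ and let $n\to\infty$. This gives \eqref{eq.harnack} for $X$ and $x,y\in\Ob$, first for bounded continuous $f$, then for bounded Borel $f$ by density in $L^2(P_t(x,\cdot)+P_t(y,\cdot))$. So $P_t(x,\cdot)$ has a density $g$ with respect to $P_t(y,\cdot)$, and
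$$\int(g-1)^2\,dP_t(y,\cdot)\le e^{c_t|x-y|^2}-1.$$
This proves the strong Feller property. Integrating \eqref{eq.harnack} in $y$ gives
$$|P_tf(x)|^2\int e^{-c_t|x-y|^2}\mu(dy)\le\mu(f^2),$$
which completes Item \textbf{ii}.

Finally, by convexity of $V_I$, two solutions driven by $B$ satisfy $|X_u(x)-X_u(y)|\le e^{\kappa u}|x-y|$. Item \textbf{iii} follows from path continuity at the points of a finite net of $\Lambda_R$.
\end{proof}

\section{Results on the killed process}

For the potentials and the values of $\gamma$ considered in \cite{GNW}, the absolute continuity, the strong Feller property and the irreducibility below are proved there. For irreducibility we follow the same Girsanov argument.

\begin{thm}\label{th.reg}
Assume that $v$ is convex or satisfies \eqref{H}. Let $\UU$ be relatively open in $\Ob$, and let $t>0$. Then Item \textbf{iii} of Proposition \ref{pr.local} still holds, and:
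\begin{enumerate}
\item[\textbf{i}.] $\PU_t$ is $\mu$-symmetric and strong Feller, and $\PU_t(x,\cdot)\ll\mu$ for all $x\in\UU$.
\item[\textbf{ii}.] If $\UU$ is bounded, $\PU_t$ is compact from $L^2$ to $b\mathcal B(\UU)$.
\item[\textbf{iii}.] If $\UU$ is a domain, $\PU_t(x,A)>0$ for all $x\in\UU$ and all Borel $A\subset\UU$ with $\mu(A)>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Given $R$, choose $\tilde v\in\mathcal C^2(\R)$ equal to $v$ on $[-R,R]$ and to $u^2$ outside a compact set. The corresponding process, with semigroup $\tilde P_t$, coincides with $X$ until the exit from $\{|x|_\infty<R\}$. On this set the two reference measures are proportional. In particular, Item \textbf{iii} of Proposition \ref{pr.local} holds for $X$.

The event that a path stays in $\UU_R$ during $[0,t]$ is invariant under time reversal. So Proposition \ref{pr.local} shows that $P^{\UU_R}_t$ is symmetric and bounded from $L^2$ to $b\mathcal B(\UU_R)$. It therefore has a density, and it is Hilbert--Schmidt on $L^2$. Writing it as the square of $P^{\UU_R}_{t/2}$ proves Item \textbf{ii}. Since $P^{\UU_R}_t\uparrow\PU_t$, symmetry and absolute continuity pass to $\PU_t$.

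For the strong Feller property we argue as in \cite{CZ}. Let $x_0\in\UU$, and take $R$ large and $r$ small. For $x$ near $x_0$ and $\delta<t$,
$$\big|\PU_tf(x)-\tilde P_\delta(\one_\UU\PU_{t-\delta}f)(x)\big|\le2\|f\|_\infty\,\PP_x\Big[\sup_{u\le\delta}|X_u-x|\ge r\Big].$$
Thus, near $x_0$, $\PU_tf$ is a uniform limit of continuous functions.

For Item \textbf{iii}, first let $x\in\UU\cap\OO$. There is a bounded connected open set $\mathscr V\ni x$ with $\overline{\mathscr V}\subset\UU\cap\OO$ and $\mu(A\cap\mathscr V)>0$. By Girsanov's theorem, $P^{\mathscr V}_t(x,\cdot)$ is equivalent to the kernel of Brownian motion killed outside $\mathscr V$, which has a positive density. If $x\in\UU\cap\partial\OO$, then $\PU_\delta(x,\UU\cap\OO)=\PP_x[\delta<\sigma]>0$ for small $\delta$, and we apply the Markov property at time $\delta$.
\end{proof}

In particular, $(\PU_t)_{t\ge0}$ is a semigroup of self-adjoint contractions of $L^2$. It is strongly continuous, because the paths are continuous and $\UU$ is open. Moreover, every QSD in a domain $\UU$ is equivalent to $\mu|_\UU$.

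\begin{thm}\label{th.compact}
Assume \eqref{H}. Let $\UU$ be a domain, let $t,\alpha>0$, and set $W(x)=e^{\alpha|x|_\infty}$. Then $\PU_t$ is compact on $L^2$ and on $b\mathcal B_W(\UU)$.
\end{thm}

\begin{proof}
Extend $P^{\UU_R}_t$ by zero to $\UU$. It is compact on both spaces, by Theorem \ref{th.reg} and the continuous inclusions $b\mathcal B(\UU)\subset b\mathcal B_W(\UU)\subset L^2$. The kernel $T_R=\PU_t-P^{\UU_R}_t$ is nonnegative and symmetric. With $\bar y=y_+\vee y_-$, we have $|X_u|_\infty\le\bar y(u)+D_u$. The Cauchy--Schwarz inequality and Lemma \ref{le.bessel} give
$$\frac{T_RW(x)}{W(x)}\le Ce^{\alpha(\bar y(t)-|x|_\infty)}\,\PP_x\Big[\sup_{u\le t}D_u\ge R-\bar y(0)\Big]^{1/2}.$$
Since $b_\pm\to\infty$, we have $\bar y(t)-|x|_\infty\to-\infty$ as $|x|\to\infty$. The last factor tends to $0$ as $R\to\infty$, uniformly on bounded sets. Hence $\epsilon_R:=\sup T_RW/W\to0$. This is the norm of $T_R$ on $b\mathcal B_W(\UU)$. It also bounds its norm on $L^2$, by the Schur test:
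$$\|T_Rf\|_2^2\le\int T_RW\cdot T_R(f^2/W)\,d\mu\le\epsilon_R\int T_RW\cdot\frac{f^2}W\,d\mu\le\epsilon_R^2\|f\|_2^2.$$
So $\PU_t$ is a norm limit of compact operators on each of the two spaces.
\end{proof}

Assume \eqref{H} and let $\UU$ be a domain. By Theorem \ref{th.compact}, $L^2$ has an orthonormal basis of eigenfunctions of $\PU_t$, with eigenvalues $e^{-\lambda_kt}$, where $\lambda_k\uparrow\infty$. The semigroup is positivity improving by Theorem \ref{th.reg}. By the Perron--Frobenius theorem \cite[Section XIII.12]{RS}, its top eigenvalue is therefore simple, so that $0\le\lambda_1<\lambda_2$, and it has an a.e. positive eigenfunction $\psi$ with $\|\psi\|_2=1$. By symmetry,
\begin{equation}\label{eq.rho}
\rho(dx)=\frac{\psi(x)\mu(dx)}{\mu(\psi)}
\end{equation}
is a QSD with rate $\lambda_1$. The next result converts decay in $L^2$ into pointwise decay, with no loss in the exponent.

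\begin{thm}\label{th.transfer}
Assume \eqref{H}, let $\UU$ be a domain and let $0\le c<a$. There is $C$ with the following property. If $\|f\|_\infty\le1$ and $\|\PU_tf\|_2\le e^{-ct}$ for all $t\ge0$, then
$$|\PU_tf(x)|\le Ce^{-ct}W_a(x)\quad\text{for all }t\ge0,\ x\in\UU.$$
\end{thm}

\begin{proof}
Take $R$ and $C_0$ from Proposition \ref{pr.return}. Set $g(t,x)=e^{ct}|\PU_tf(x)|$ and
$$M(t)=1\vee\sup\{g(u,x):\ u\le t,\ x\in\UU\cap\Lambda_R\}\le e^{ct}.$$
The strong Markov property at $\tau_{\Lambda_R}\wedge t$ gives
\begin{equation}\label{eq.gM}
g(t,x)\le M(t)\,\E_x[e^{c\tau_{\Lambda_R}}]\le C_0M(t)W_a(x),\qquad x\in\UU.
\end{equation}
It remains to bound $M$. Let $\zeta=\inf\{u:|X_u|_\infty\ge R+1\}$. By Theorem \ref{th.reg}, we can choose $\delta>0$ such that
$$C_0e^{c\delta}\,\sup_{\Lambda_{R+1}}W_a\ \sup_{x\in\Lambda_R}\PP_x[\zeta\le\delta]\le\tfrac12.$$
For $x\in\UU\cap\Lambda_R$ and $t\ge\delta$,
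$$\PU_tf(x)=P^{\UU_{R+1}}_\delta(\PU_{t-\delta}f)(x)+\E_x\big[\PU_{t-\zeta}f(X_\zeta);\ \zeta\le\delta,\ \zeta<\sigma\big].$$
The first term is at most $C_1e^{-c(t-\delta)}$ in absolute value, by Item \textbf{ii} of Theorem \ref{th.reg}. The second is at most $\frac12e^{-ct}M(t)$, by \eqref{eq.gM}. As $g(t,x)\le e^{c\delta}$ for $t\le\delta$, we get $M(t)\le(1+C_1)e^{c\delta}+\frac12M(t)$ for all $t$. Hence $M$ is bounded by a constant which does not depend on $f$.
\end{proof}

The condition $\rho(f)=0$ means that $f$ is orthogonal to $\psi$. So Theorem \ref{th.transfer} gives, for $0\le c<a$,
\begin{align}
\PU_t\one&\le Ce^{-ct}W_a&&\text{if }c\le\lambda_1,\label{eq.d1}\\
|\PU_tf|&\le Ce^{-ct}\|f\|_\infty W_a&&\text{if }c\le\lambda_2\text{ and }\rho(f)=0.\label{eq.d2}
\end{align}

\section{Main results and extensions}\label{sec.main}

\subsection{The minimal quasi-stationary distribution}
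Recall that $W_a$ and $\rho$ are defined in \eqref{eq.S} and \eqref{eq.rho}.

\begin{thm}\label{th.main}
Let $N\ge1$ and $\gamma>0$, let $v\in\mathcal C^2(\R)$ satisfy \eqref{H}, and let $\UU$ be a domain. Then $\rho$ is a QSD with rate $\lambda_1$, and the following assertions hold.
\begin{enumerate}
\item[\textbf A.] The limit $\varphi=\lim_{t\to\infty}e^{\lambda_1t}\PU_t\one$ exists in $b\mathcal B_{W_a}(\UU)$ for every $a>\lambda_1$. It is continuous and positive on $\UU$, $\PU_t\varphi=e^{-\lambda_1t}\varphi$, and $\rho(\varphi)=1$. If $\lambda_1=0$, then $\PP_x[\sigma=\infty]=1$ for all $x\in\UU$. If $\lambda_1>0$, then $\PP_x[\sigma<\infty]=1$ for all $x\in\UU$. The second case occurs whenever $\mu(\Ob\setminus\UU)>0$.
\item[\textbf B.] Let $\lambda_1<c\le\lambda_2$ and $a>c$. There is $C$ such that for all $t\ge0$ and all $\nu\in\mathcal P(\UU)$ with $\nu(W_a)<\infty$,
\begin{equation}\label{eq.conv}
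\|\nu\QU_t-\rho\|_\TV\le C\,\frac{\nu(W_a)}{\nu(\varphi)}\,e^{-(c-\lambda_1)t}.
\end{equation}
The rate $\lambda_2-\lambda_1$ is optimal in every domain: for all $x$ in a set of positive measure,
$$\limsup_{t\to\infty}e^{(\lambda_2-\lambda_1)t}\|\delta_x\QU_t-\rho\|_\TV>0.$$
\item[\textbf C.] Any QSD $\pi\ne\rho$ has a rate $\theta<\lambda_1$, and $\pi(W_a)=\infty$ for all $a>\theta$. In particular, $\rho$ is the only QSD which integrates $W_{\lambda_1}$.
\item[\textbf D.] Let $K\subset\UU$ be compact with $\mu(K)>0$, and let $\nu\in\mathcal P(\UU)$. Then, as $t\to\infty$,
$$\|\nu\QU_t-\rho\|_\TV\to0\quad\Longleftrightarrow\quad\PP_\nu[\tau_K\le t\mid t<\sigma]\to1.$$
\end{enumerate}
\end{thm}

\begin{proof}
We prove the four items in turn.

\step{1} Proof of \textbf A. Let $\lambda_1<c\le\lambda_2$ and $a>c$. For $u\in[0,1]$, the function $f=e^{\lambda_1u}\PU_u\one-\one$ satisfies $\rho(f)=0$ and $\|f\|_\infty\le e^{\lambda_1}$. By \eqref{eq.d2},
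$$|e^{\lambda_1(t+u)}\PU_{t+u}\one-e^{\lambda_1t}\PU_t\one|\le Ce^{-(c-\lambda_1)t}W_a.$$
Summing these increments shows that $\varphi$ exists and that
\begin{equation}\label{eq.phi}
|e^{\lambda_1t}\PU_t\one-\varphi|\le Ce^{-(c-\lambda_1)t}W_a.
\end{equation}
The convergence is locally uniform, so $\varphi$ is continuous. Since $P_tW_a<\infty$ by Lemma \ref{le.bessel}, dominated convergence gives $\PU_t\varphi=e^{-\lambda_1t}\varphi$. The spectral theorem gives $\varphi=\mu(\psi)\psi$ a.e. Hence $\rho(\varphi)=1$, and $\varphi>0$ everywhere by Item \textbf{iii} of Theorem \ref{th.reg}.

If $\lambda_1>0$, then $\sigma<\infty$ a.s. by \eqref{eq.d1}. If $\lambda_1=0$, then $\rho(\PU_t\one)=1$, so $\PU_t\one=1$ a.e., and everywhere by continuity. This is impossible when $\mu(\Ob\setminus\UU)>0$, by Item \textbf{iii} of Theorem \ref{th.reg} applied to the domain $\Ob$.

\step{2} Proof of \textbf B. Applying \eqref{eq.d2} to $\one_A-\rho(A)$ gives
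\begin{equation}\label{eq.A}
|\PU_t\one_A-\rho(A)\PU_t\one|\le Ce^{-ct}W_a.
\end{equation}
Let $\eta$ be the right-hand side of \eqref{eq.conv}, with the larger of the constants in \eqref{eq.phi} and \eqref{eq.A}. If $\eta\le\frac12$, then $\nu\PU_t\one\ge\frac12e^{-\lambda_1t}\nu(\varphi)$ by \eqref{eq.phi}, and \eqref{eq.A} gives $\|\nu\QU_t-\rho\|_\TV\le2\eta$. If $\eta>\frac12$, this bound is trivial.

For optimality, let $\Pi$ be the projection on the eigenspace of $\lambda_2$. Bounded functions with $\rho(f)=0$ are dense in $\psi^\perp$, so one of them has $\Pi f\ne0$. The norms $\|e^{\lambda_2n}\PU_nf-\Pi f\|_2$ decay geometrically in $n$. Hence, for a.e. $x$,
$$e^{(\lambda_2-\lambda_1)n}\,\delta_x\QU_n(f)\longrightarrow\Pi f(x)/\varphi(x),$$
and the limit is nonzero on a set of positive measure.

\step{3} Proof of \textbf C. Let $\pi$ be a QSD with rate $\theta$. By \eqref{eq.phi}, \eqref{eq.A} and Fatou's lemma,
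$$\liminf_{t\to\infty}e^{(\lambda_1-\theta)t}\pi(A)\ge\pi(\varphi)\rho(A).$$
Taking $A=\UU$ gives $\theta\le\lambda_1$. If $\theta=\lambda_1$, then $\pi(\varphi)\le1$, and $\pi-\pi(\varphi)\rho$ is a nonnegative measure for which $\varphi$ has integral zero. Thus $\pi=\rho$. If $\theta<\lambda_1$ and $a>\theta$, choose $c\in(\theta,a\wedge\lambda_1)$. Then \eqref{eq.d1} gives $e^{-\theta t}\le Ce^{-ct}\pi(W_a)$ for all $t$, so $\pi(W_a)=\infty$.

\step{4} Proof of \textbf D. Put $Z(t)=\PP_\nu[t<\sigma]$ and $z(t)=\PP_\nu[t<\tau_K\wedge\sigma]$. The condition on the right-hand side reads $z=o(Z)$.

Assume that it holds. By \eqref{eq.phi} and monotonicity in $t$, $\PU_t\one\asymp e^{-\lambda_1t}$ on $K$, uniformly in $t\ge0$. The strong Markov property then gives
$$Z(t)-z(t)\asymp e^{-\lambda_1t}I(t),\qquad I(t):=\E_\nu[e^{\lambda_1\tau_K};\ \tau_K\le t,\ \tau_K<\sigma].$$
Since $I$ is nondecreasing, it follows that $z(t-T)=o(Z(t))$ for every fixed $T\ge0$. Let $f=\one_A-\rho(A)$. We use \eqref{eq.d2} on $K$ with $c=\lambda_2$, and distinguish whether $\tau_K>t-T$ or not:
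\begin{align*}
|\nu\PU_tf|&\le z(t)+C\,\E_\nu[e^{-\lambda_2(t-\tau_K)};\ \tau_K\le t,\ \tau_K<\sigma]\\
&\le z(t)+Cz(t-T)+Ce^{-(\lambda_2-\lambda_1)T}e^{-\lambda_1t}I(t).
\end{align*}
Divide by $Z(t)$, take the supremum over $A$, and let $t\to\infty$ and then $T\to\infty$. This gives $\nu\QU_t\to\rho$.

Conversely, let $J=\one_{K^c}\PU_1\one_{K^c}$. This operator is compact, self-adjoint and nonnegative on $L^2$. We have $\|J\|<e^{-\lambda_1}$. Indeed, otherwise a top eigenfunction of $J$ would vanish on $K$ and maximize the Rayleigh quotient of $\PU_1$, whose only maximizers are the multiples of $\psi$. If $\nu\QU_t\to\rho$ in total variation, then for each integer $n$,
$$\frac{z(t+n)}{Z(t+n)}\le\frac{\nu\QU_t(J^n\one)}{\nu\QU_t(\PU_n\one)}\ \xrightarrow[t\to\infty]{}\ e^{\lambda_1n}\rho(J^n\one)\le\frac{(e^{\lambda_1}\|J\|)^n}{\mu(\psi)}.$$
Letting $n\to\infty$ proves that $z=o(Z)$.
\end{proof}

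\subsection{The other quasi-stationary distributions}
Let $\Theta$ be the set of the rates of all QSDs in $\UU$. By Theorem \ref{th.main}, the QSD is unique if and only if $\Theta=\{\lambda_1\}$. This is always so if $\lambda_1=0$. If $\lambda_1>0$, then $\lambda_1\in\Theta\subset(0,\lambda_1]$.

\begin{thm}\label{th.class}
Let $\gamma>0$, let $v$ be convex and satisfy \eqref{H}, and let $\UU$ be a domain with $\lambda_1>0$.
\begin{enumerate}
\item[\textbf A.] Let $K\subset\UU$ be compact with $\mu(K)>0$. A number $\theta\in(0,\lambda_1)$ belongs to $\Theta$ if and only if
\begin{equation}\label{eq.crit}
\limsup_{x\in\UU,\ S(x)\to\infty}\ \frac{\E_x[e^{\theta\sigma};\tau_K<\sigma]}{\E_x[e^{\theta\sigma}]}>0.
\end{equation}
The left-hand side is taken to be $0$ if $S$ is bounded on $\UU$.
\item[\textbf B.] If $\int_{|u|\ge r_0}|v'(u)|^{-2}du<\infty$, then $\Theta$ is an interval. Hence $\UU$ has either exactly one QSD or a continuum of them.
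\item[\textbf C.] Assume that $\int_{|u|\ge r_0}|v'(u)|^{-1}du=\infty$ and that $\Ob\setminus\UU$ is bounded. Then $\Theta=(0,\lambda_1]$, and a QSD with rate $\theta$ integrates $W_a$ for all $a<\theta$. In particular, for each $a<\lambda_1$, a continuum of QSDs integrate $W_a$. Moreover, if $\lambda_1<a<c$, then \eqref{eq.conv} fails for every constant $C$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $v$ is convex, $S(\Phi_t(x))=(S(x)-t)_+$. Therefore
\begin{equation}\label{eq.lower}
S(X_u)\ge S(x)-u-\hat D_u.
\end{equation}

\step{1} Two preliminary facts. By \eqref{eq.lower} and Lemma \ref{le.bessel}, for all $t,r>0$,
\begin{equation}\label{eq.remote}
\PP_x\Big[\inf_{u\le t}S(X_u)\le r\Big]\to0\quad\text{as }S(x)\to\infty.
\end{equation}
Next, we claim that the set
\begin{equation}\label{eq.family}
\{m\PU_1:\ m\text{ is a sub-probability measure on }\UU\cap\{S\le r\}\}
\end{equation}
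is relatively compact in total variation. If $S(x)\le r$, then
$$s_\pm(y_\pm(1/2))\le\big(r\wedge s_\pm(\infty)-\tfrac12\big)_+<s_\pm(\infty),$$
so $y_\pm(1/2)$ is bounded uniformly in such $x$. By Lemma \ref{le.bessel}, $m\PU_{1/2}P^{\UU_R}_{1/2}\to m\PU_1$ as $R\to\infty$, uniformly in $m$. Now fix $R$. By Theorem \ref{th.reg}, the measures $m\PU_{1/2}P^{\UU_R}_{1/4}$ have densities which are bounded in $L^2$. The compact symmetric operator $P^{\UU_R}_{1/4}$ maps these densities into a compact subset of $L^2\subset L^1$. This proves the claim.

\step{2} Proof of \textbf A. Let
$$G(x,\cdot)=\int_0^\infty e^{\theta t}\PU_t(x,\cdot)\,dt,\qquad \mathcal E(x)=\E_x[e^{\theta\sigma}]=1+\theta G\one(x).$$
By \eqref{eq.d1}, $G\one$ is bounded on each set $\{S\le r\}$. By Theorem \ref{th.reg}, $G(\cdot,K)$ is positive and lower semicontinuous. Thus $\mathcal E\asymp1$ and $G(\cdot,K)\asymp1$ on $K$. By the strong Markov property,
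$$G(x,K)\asymp\E_x[e^{\theta\tau_K};\tau_K<\sigma]\asymp\E_x[e^{\theta\sigma};\tau_K<\sigma],\qquad x\in\UU.$$
So \eqref{eq.crit} is equivalent to $\ell:=\limsup_{S(x)\to\infty}G(x,K)/\mathcal E(x)>0$.

Assume that $\ell>0$. Choose $x_n$ with $S(x_n)\to\infty$ such that the measures $m_n=G(x_n,\cdot)/\mathcal E(x_n)$ satisfy $m_n(K)\ge\ell/2$. Their masses are at most $1/\theta$, and
\begin{equation}\label{eq.defect}
0\le m_n-e^{\theta t}m_n\PU_t\le\int_0^te^{\theta u}\PU_u(x_n,\cdot)\,du.
\end{equation}
By \eqref{eq.remote}, the mass which the right-hand side gives to $\{S\le r\}$ tends to $0$. Take $t=1$ and use \eqref{eq.remote} again. On $\{S\le r\}$, the measure $m_n$ then differs from $e^\theta(\one_{\{S\le r'\}}m_n)\PU_1$ by an arbitrarily small mass, provided that $r'$ and $n$ are large. By the relative compactness of \eqref{eq.family} and a diagonal argument, a subsequence of $(m_n)$ converges in total variation on every set $\{S\le r\}$. The limit $m$ is a finite measure with $m(K)>0$.

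If $A\subset\{S\le r\}$, then $\PU_t\one_A(x)\to0$ as $S(x)\to\infty$. Hence $m_n\PU_t(A)\to m\PU_t(A)$ along the subsequence. By \eqref{eq.defect}, $m=e^{\theta t}m\PU_t$, and so $\theta\in\Theta$.

Conversely, let $\pi$ be a QSD with rate $\theta$. Since $\pi\ll\rho$, the measures $\pi_n=\pi\wedge n\rho$ increase to $\pi$. They satisfy
$$e^{\theta t}\pi_n\PU_t\le\pi\wedge\big(ne^{-(\lambda_1-\theta)t}\rho\big)\le\pi_n.$$
Hence $\pi_nG$ is finite, and $m_n:=\pi_n-e^\theta\pi_n\PU_1$ is a nonnegative measure with
$$m_n(\UU)\to0,\qquad m_nG=\int_0^1e^{\theta t}\pi_n\PU_t\,dt\ \uparrow\ \pi.$$
In particular, $m_n(\mathcal E)\to\theta$. For every $r$,
$$m_nG(K)\le m_n(\UU)\sup_{\{S\le r\}}G\one+m_n(\mathcal E)\sup_{\{S>r\}}\frac{G(\cdot,K)}{\mathcal E}.$$
Letting $n\to\infty$ and then $r\to\infty$ yields $0<\pi(K)\le\theta\ell$.

\step{3} Proof of \textbf B. Let $\pi$ be a QSD with rate $\theta<\lambda_1$, and let $0<\eta<\lambda_1-\theta$. We construct a QSD with rate $\theta+\eta$.

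\step{3a} Reweighting the past. Since $\pi$ is quasi-stationary, the laws of $(X_{t-u})_{0\le u\le t}$ under $\PP_\pi[\,\cdot\mid t<\sigma]$ are consistent in $t$. They define a continuous $\UU$-valued process $(Y_u)_{u\ge0}$. For nonnegative measurable $f$ and $F$,
\begin{equation}\label{eq.shift}
\E[f(Y_0)F(Y_{t+\cdot})]=e^{\theta t}\,\E[\PU_tf(Y_0)F(Y)].
\end{equation}
When $F$ depends on a bounded time interval, this is the Markov property of $X$. The general case follows by a monotone class argument.

Set $\xi_u=u-S(Y_u)$. We prove in Step 3b that
\begin{equation}\label{eq.Xi}
\Xi:=\lim_{u\to\infty}\xi_u\ \text{ exists a.s. in }\R,\quad\text{and}\quad\E[e^{\eta\Xi}]<\infty.
\end{equation}
Granting this, $\pi'(f)=\E[f(Y_0)e^{\eta\Xi}]$ defines a finite nonzero measure. Since $\Xi(Y)=t+\Xi(Y_{t+\cdot})$, \eqref{eq.shift} gives $\pi'=e^{(\theta+\eta)t}\pi'\PU_t$. After normalization, $\pi'$ is the required QSD.

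\step{3b} Proof of \eqref{eq.Xi}. For $r>0$, let $\chi(r)$ be the supremum of $1/b_\pm(u)$ over both signs and all $u$ with $s_\pm(u)\ge r$, with $\sup\emptyset=0$. The function $\chi$ is nonincreasing, $S\vee r$ is $\chi(r)$-Lipschitz, and
$$\int_0^\infty\chi(r)\,dr\le\int_{|u|\ge r_0}\frac{du}{|v'(u)|^2}<\infty.$$
Fix $a>\lambda_1$, and then $\delta>0$ such that $q:=\lambda_1-\theta-a\delta>\eta$. Put $M=2\sqrt{2\theta+q}$, and consider the event
$$A_t=\{S(Y_t)\ge\delta t\}\cap\Big\{\sup_{u\le t}|Y_{2t-u}-\Phi_u(Y_{2t})|\le Mt\Big\}.$$
By the definition of $Y$, Lemma \ref{le.bessel} and \eqref{eq.d1},
$$\PP[A_t^c]\le e^{\theta t}\pi\big(\one_{\{S<\delta t\}}\PU_t\one\big)+e^{2\theta t}2^{\dd/2}e^{-M^2t/4}\le Ce^{-qt}.$$
Let $r=\delta t/2$ and $w(t)=Mt\chi(\delta t/2)$. For large $t$ we have $w(t)<\delta t/4$. On $A_t$,
$$\big|S(Y_{2t-u})\vee r-(S(Y_{2t})-u)\vee r\big|\le w(t),\qquad0\le u\le t.$$
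Taking $u=t$ gives $S(Y_{2t})-t\ge\delta t-w(t)>r+w(t)$. Hence $S(Y_{2t})-u>r+w(t)$ for all $u\le t$, and then also $S(Y_{2t-u})>r$. Both truncations at level $r$ can thus be removed, and we obtain
$$\sup_{t\le u\le2t}|\xi_u-\xi_{2t}|\le w(t)\quad\text{on }A_t.$$
For large $t$,
$$\sum_{j\ge0}w(2^jt)\le2M\int_{t/2}^\infty\chi(\delta u/2)\,du\le1.$$
So on $\bigcap_{j\ge0}A_{2^jt}$ the limit $\Xi$ exists in $\R$, and $\Xi\le\xi_t+1\le t+1$. This event has probability at least $1-C'e^{-qt}$. As $q>\eta$, \eqref{eq.Xi} follows.

\step{4} Proof of \textbf C. The assumptions imply that $S$ is unbounded on $\UU$. Choose $R$ such that $\Ob\setminus\UU\subset\{|x|_\infty<R\}$, and let $K=\{x\in\Ob:R\le|x|_\infty\le R+1\}$. If $|x|_\infty\ge R$, then $\tau_K<\sigma$ a.s., so the ratio in \eqref{eq.crit} equals $1$. Hence $\Theta=(0,\lambda_1]$.

Fix $\epsilon\in(0,1)$ and put $t_x=(1-\epsilon)S(x)$. By \eqref{eq.lower} and Lemma \ref{le.bessel}, for $S(x)$ large,
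\begin{equation}\label{eq.slow}
\PP_x\big[t_x<\sigma,\ S(X_{t_x})\ge\epsilon S(x)/2\big]\ge\PP_x\Big[\sup_{u\le t_x}\hat D_u\le\epsilon S(x)/2\Big]\ge\tfrac12.
\end{equation}
A QSD $\pi$ with rate $\theta$ therefore satisfies $\pi(S\ge r)\le2e^{-\theta(1-\epsilon)r}$ for large $r$. As $\epsilon$ is arbitrary, $\pi(W_a)<\infty$ for all $a<\theta$.

Finally, let $\lambda_1<a<c$, and choose $\epsilon$ such that $a':=a/(1-\epsilon)<c$. For $S(x)$ large, let
$$\nu=(1-p)\rho+p\delta_x,\qquad p=1/W_a(x),\qquad A=\{S\ge\epsilon S(x)/2\}.$$
Then $\nu(W_a)\le\rho(W_a)+1$ and $\nu(\varphi)\ge\frac12$. By \eqref{eq.d1} and \eqref{eq.slow}, $\nu\QU_{t_x}(A)\ge C^{-1}e^{-(a'-\lambda_1)t_x}$. On the other hand, $\rho$ integrates every $W_b$, so $\rho(A)$ decays faster than any exponential in $t_x$. Letting $S(x)\to\infty$ contradicts \eqref{eq.conv}.
\end{proof}

\subsection{Necessary and sufficient conditions on the potential}

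\begin{thm}\label{th.iff}
Let $N\ge2$ and $\gamma>0$, and let $v\in\mathcal C^2(\R)$ be convex.
\begin{enumerate}
\item[\textbf A.] Every domain has a QSD if and only if \eqref{H} holds.
\item[\textbf B.] Every domain has exactly one QSD if and only if \eqref{H} holds and
\begin{equation}\label{eq.cdi}
\int_{|u|\ge r_0}\frac{du}{|v'(u)|}<\infty.
\end{equation}
In this case, for each domain $\UU$ there is $C$ such that, for all $\nu\in\mathcal P(\UU)$ and $t\ge0$,
$$\|\nu\QU_t-\rho\|_\TV\le\frac{C}{\nu(\varphi)}\,e^{-(\lambda_2-\lambda_1)t}.$$
\end{enumerate}
\end{thm}

\begin{proof}
Under \eqref{H}, existence is part of Theorem \ref{th.main}. If \eqref{eq.cdi} also holds, then $S$ is bounded, and the same theorem gives uniqueness and the estimate. If \eqref{H} holds and \eqref{eq.cdi} fails, remove from $\Ob$ a closed ball contained in $\OO$. The remaining set is a domain with $\lambda_1>0$, and it has a continuum of QSDs by Item \textbf C of Theorem \ref{th.class}.

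It remains to construct a domain without a QSD when \eqref{H} fails. Using the reflection $x\mapsto(-x^N,\dots,-x^1)$ if needed, we may assume that $v'$ is bounded on $[0,\infty)$.

\step{1} A sequence of rooms. Let $\mathsf B\subset\R^{N-1}$ be an open ball whose closure lies in $\{x^1<\dots<x^{N-1}<0\}$. Then $\nabla H$ is bounded on the tube $\mathscr T=\mathsf B\times(0,\infty)$. For $u\ge0$ and $h>0$, the first Dirichlet eigenvalue of $-\LL$ in $\mathsf B\times(u,u+h)$ is
$$\lambda(u,h)=\inf\Big\{\tfrac12\mu(|\nabla f|^2):\ f\in\mathcal C_c^\infty(\mathsf B\times(u,u+h)),\ \mu(f^2)=1\Big\}.$$
Rescaling the last variable shows that it is continuous in $h$ and tends to infinity as $h\to0$. Since $H$ is Lipschitz on $\mathscr T$, we have $\ell:=\sup_{u\ge0}\lambda(u,1)<\infty$. We can therefore choose $0=u_0<u_1<\cdots$ such that the room $\mathscr R_k=\mathsf B\times(u_{k-1},u_k)$ has first eigenvalue $\ell+1/k$. By Item \textbf{ii} of Theorem \ref{th.reg}, $\|P^{\mathscr R_k}_t\one\|_\infty\le C_ke^{-(\ell+1/k)t}$. Fix $t_k$ such that
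\begin{equation}\label{eq.room}
e^{\ell t_k}\|P^{\mathscr R_k}_{t_k}\one\|_\infty\le\tfrac12.
\end{equation}

\step{2} Small doors. For $k\ge1$, let $\mathscr D_k$ be the relatively open disc of radius $\epsilon_k$ at the centre of the wall $\mathsf B\times\{u_k\}$. Let $\mathscr D_0=\emptyset$. From any starting point, the probability that a Brownian motion meets a given ball of radius $\epsilon$ during $[1,1+t]$ is at most $(2\pi)^{-N/2}$ times the expected volume of the $\epsilon$-neighbourhood of $B([0,t])$. Since $N\ge2$, this tends to $0$ with $\epsilon$. The drift is bounded on $\mathscr T$. So, by Girsanov's theorem and the Cauchy--Schwarz inequality, we can choose the $\epsilon_k$ such that for all $k\ge1$,
\begin{equation}\label{eq.door}
\sup_{x\in\mathscr T}\PP_x\big[\exists u\in[1,1+t_k]:\ u<\sigma_{\mathscr T},\ X_u\in\mathscr D_{k-1}\cup\mathscr D_k\big]\le4^{-k}e^{-\ell(1+t_k)}.
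\end{equation}
Indeed, each $\epsilon_k$ appears in only two of these conditions. The set $\UU=\bigcup_{k\ge1}(\mathscr R_k\cup\mathscr D_k)$ is a domain.

\step{3} Suppose that $\pi$ is a QSD in $\UU$, with rate $\theta$. Recall that $\pi$ is equivalent to $\mu|_\UU$. Let $\psi_k$ be the bounded positive first eigenfunction of $\mathscr R_k$, extended by zero. Then
$$e^{-\theta}\pi(\psi_k)=\pi(\PU_1\psi_k)\ge\pi(P^{\mathscr R_k}_1\psi_k)=e^{-(\ell+1/k)}\pi(\psi_k)>0.$$
This holds for all $k$, so $\theta\le\ell$. Now write
$$\pi(\mathscr R_k)=e^{\theta(1+t_k)}\,\PP_\pi[X_{1+t_k}\in\mathscr R_k,\ 1+t_k<\sigma].$$
On this event, during $[1,1+t_k]$, the path either stays in $\mathscr R_k$ or visits $\mathscr D_{k-1}\cup\mathscr D_k$. Since $\pi\PU_1=e^{-\theta}\pi$, \eqref{eq.room} and \eqref{eq.door} give $\pi(\mathscr R_k)\le\frac12\pi(\mathscr R_k)+4^{-k}$. The doors have measure zero, so $1=\sum_k\pi(\mathscr R_k)\le2/3$. This contradiction completes the proof.
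\end{proof}

\begin{remark}
Two points are not settled here. We do not know whether $\Theta$ is always an interval when $|v'|^{-2}$ is not integrable at infinity, although the criterion \eqref{eq.crit} still applies. We also do not decide whether \eqref{eq.conv} holds at the endpoint $a=c$.
\end{remark}

\subsection{Complements in the quadratic case}
Let $N\ge2$ and $v(u)=u^2/2$.

\medskip\noindent\emph{Killing at the first collision.} Theorem \ref{th.main} allows $\UU=\OO$, whose complement contains no ball. Let $\gamma<1/2$ and $h(x)=\prod_{i<j}(x^j-x^i)^{1-2\gamma}$. Then $\LL h=-\lambda h$, with $\lambda=(1-2\gamma)N(N-1)/2$. The associated Doob transform is \eqref{eq.sde} with $\gamma$ replaced by $1-\gamma$, a duality which is classical for Bessel and radial Dunkl processes. The transformed process has no collisions \cite{RoS}, so $P^\OO_th=e^{-\lambda t}h$. Since $h$ is positive and belongs to $L^2$, we get $\lambda_1=\lambda$ and
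$$\rho(dx)\propto\one_\OO(x)\prod_{i<j}(x^j-x^i)\,e^{-|x|^2}dx.$$
Thus, for every $\gamma<1/2$ and every starting point in $\OO$, the law of $X_t$ given that no collision has occurred converges to the eigenvalue law of the Gaussian orthogonal ensemble.

\medskip\noindent\emph{A Lyapunov function for $\gamma=1/2$.} The question left open in \cite[Section 4.2]{GNW} is phrased as the construction of a function $U\ge1$ such that $\LL U/U\to-\infty$ at $\partial\OO\cup\{\infty\}$. Our proofs do not need one, but there is an explicit choice. Add a constant to $H$ so that $H\ge1$, and set $U=\sqrt H\,e^{|x|^2/2}$. For $\gamma=1/2$,
$$\tfrac12\Delta V_I=|\nabla V_I|^2=\tfrac12\sum_{i<j}(x^j-x^i)^{-2},\qquad x\cdot\nabla V_I=-\frac{N(N-1)}4.$$
These identities give
$$\frac{\LL U}U=\frac{N(N+1)}4\Big(1+\frac1{2H}\Big)-\frac{|x|^2}2-\frac{|\nabla H|^2}{8H^2}.$$
This tends to $-\infty$ as $|x|\to\infty$. It also does so when $x$ stays bounded and its smallest gap $g$ tends to $0$, because then $|\nabla H|\asymp1/g$ and $H\asymp\ln(1/g)$.

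{\small
\begin{thebibliography}{99}

\bibitem{BJ} I.~Ben-Ari and N.~Jiang. Representation and characterization of quasistationary distributions for Markov chains. Preprint arXiv:2402.11154, 2024.

\bibitem{CDN} L.~Carillo, L.~Delande, and B.~Nectoux. Entropic metastability for drifted reflected Brownian motion: quasi-stationary distributions, regularity, and the exit position distribution. Preprint arXiv:2610.26378, 2026.

\bibitem{Cat} P.~Cattiaux, P.~Collet, A.~Lambert, S.~Mart\'{\i}nez, S.~M\'el\'eard, and J.~San~Mart\'{\i}n. Quasi-stationary distributions and diffusion models in population dynamics. {\em Ann. Probab.}, 37(5):1926--1969, 2009.

\bibitem{CL} E.~C\'epa and D.~L\'epingle. Diffusing particles with electrostatic repulsion. {\em Probab. Theory Related Fields}, 107(4):429--449, 1997.

\bibitem{CV} N.~Champagnat and D.~Villemonais. General criteria for the study of quasi-stationarity. {\em Electron. J. Probab.}, 28:1--84, 2023.

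\bibitem{CZ} K.~L. Chung and Z.~Zhao. {\em From Brownian Motion to Schr\"odinger's Equation}. Springer, 2001.

\bibitem{vD} E.~A. van Doorn. Quasi-stationary distributions and convergence to quasi-stationarity of birth-death processes. {\em Adv. in Appl. Probab.}, 23:683--700, 1991.

\bibitem{Dyson} F.~J. Dyson. A Brownian-motion model for the eigenvalues of a random matrix. {\em J. Math. Phys.}, 3(6):1191--1198, 1962.

\bibitem{FKMP} P.~A. Ferrari, H.~Kesten, S.~Mart\'{\i}nez, and P.~Picco. Existence of quasi-stationary distributions. A renewal dynamical approach. {\em Ann. Probab.}, 23:501--521, 1995.

\bibitem{GNW0} A.~Guillin, B.~Nectoux, and L.~Wu. Quasi-stationary distribution for strongly Feller Markov processes by Lyapunov functions and applications to hypoelliptic Hamiltonian systems. {\em J. Eur. Math. Soc.}, 26(8):3047--3090, 2024.

\bibitem{GNW} A.~Guillin, B.~Nectoux, and L.~Wu. Quasi-stationarity of the Dyson Brownian motion with collisions. Preprint arXiv:2504.08467, 2025.

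\bibitem{LSM} M.~Lladser and J.~San~Mart\'{\i}n. Domain of attraction of the quasi-stationary distributions for the Ornstein--Uhlenbeck process. {\em J. Appl. Probab.}, 37:511--520, 2000.

\bibitem{Oc} W.~O\c{c}afrain. Convergence to quasi-stationarity through Poincar\'e inequalities and Bakry--\'Emery criteria. arXiv:2001.07794, 2020.

\bibitem{Po} P.~Pollett. Domains of attraction of quasi-stationary distributions for an absorbed random walk. Preprint arXiv:2611.17791, 2026.

\bibitem{RS} M.~Reed and B.~Simon. {\em Methods of Modern Mathematical Physics IV: Analysis of Operators}. Academic Press, 1978.

\bibitem{RoS} L.~C.~G. Rogers and Z.~Shi. Interacting Brownian particles and the Wigner law. {\em Probab. Theory Related Fields}, 95:555--570, 1993.

\bibitem{Ta} M.~Takeda. Existence and uniqueness of quasi-stationary distributions for symmetric Markov processes with tightness property. arXiv:1901.00645, 2019.

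\bibitem{Wa} F.-Y. Wang. Logarithmic Sobolev inequalities on noncompact Riemannian manifolds. {\em Probab. Theory Related Fields}, 109:417--424, 1997.

\bibitem{WXH} C.~Wiuf, C.~Xu, and M.~C. Hansen. Quasi-stationary distributions on $\mathbb N$. Preprint arXiv:2612.12956, 2026.

\bibitem{Ya} K.~Yamato. A unifying approach to non-minimal quasi-stationary distributions for one-dimensional diffusions. arXiv:2012.12971, 2020.

\end{thebibliography}
}

\end{document}
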